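\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of compactness for scalar-flat metrics]
{A short proof of compactness for scalar-flat metrics on manifolds with umbilic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\ge6$ with umbilic
boundary, and suppose that the Weyl tensor has no zeros on $\partial M$.
Ghimenti and Micheletti proved that the normalized conformal scalar-flat metrics
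with constant boundary mean curvature form a compact set. We give a short proof
which treats all dimensions at once. It uses one blow up point and one radius,
and it needs no correction term for the bubble.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension
$n\ge3$ with nonempty boundary. Escobar \cite{Es} asked whether $g$ is conformal
to a scalar-flat metric whose boundary has constant mean curvature. When this
constant is positive, the question amounts to finding a positive solution, for
$p=\frac n{n-2}$, of
\begin{equation}\label{eq:P}
\begin{cases}
L_gu=0&\text{in }M,\\
B_gu+(n-2)u^p=0&\text{on }\partial M.
\end{cases}
\end{equation}
Here $L_g=\Delta_g-c_nR_g$ with $c_n=\frac{n-2}{4(n-1)}$, and
$B_g=-\partial_\nu-\frac{n-2}2h_g$, where $R_g$ is the scalar curvature, $h_g$
the mean curvature and $\nu$ the outward normal. The relevant manifolds are
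those of \emph{positive type}, for which
\[
\int_M\left(|\nabla u|^2+c_nR_gu^2\right)dv_g
+\frac{n-2}2\int_{\partial M}h_gu^2\,d\sigma_g
\]
is coercive on $H^1(M)$; equivalently, Escobar's quotient $Q(M,\partial M)$ is
positive. For the existence of solutions see \cite{Es,M1,A3,ch,MN}.

Compactness of the set of solutions fails on the ball. On other manifolds it was
first obtained by Felli and Ould Ahmedou \cite{FA}, in the locally conformally
flat case with umbilic boundary. Almaraz \cite{Al} treated nowhere umbilic
boundaries for $n\ge7$, and Kim, Musso and Wei \cite{KMW} treated $n=4,5$ and
nowhere umbilic boundaries for $n=6$. Recently Gong, Kim, Musso and Wei
\cite{GKMW2} proved compactness for $p=\frac n{n-2}$, the ball excepted, when
$n\le14$, and when $n\le21$ if the boundary is umbilic. Their proof uses the
positive mass theorem and computer-assisted sign checks. There are
counterexamples in higher dimensions \cite{A2,GKMW1}.

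This note concerns the following theorem of Ghimenti and Micheletti. The cases
$n=6,7,8$ are the main result of \cite{GM2}, and the case $n\ge9$ is in
\cite{GM1}.

\begin{thm}\label{thm:main}
Let $(M,g)$ be of positive type and dimension $n\ge6$, with umbilic boundary.
Assume that the Weyl tensor satisfies $W_g(x)\ne0$ for all $x\in\partial M$.
For every $\bar p>1$ and $0<\alpha<1$ there is a constant $C$ such that each
positive solution $u$ of \eqref{eq:P} with $\bar p\le p\le\frac n{n-2}$ satisfies
\[
C^{-1}\le u\le C\quad\text{and}\quad\|u\|_{C^{2,\alpha}(M)}\le C.
\]
\end{thm}

The proofs in \cite{GM1,GM2} follow the scheme of \cite{S,M3,KMS}. One develops
the theory of isolated and isolated simple blow up points, constructs a
correction term for the bubble, proves refined pointwise estimates, and excludes
non-simple and accumulating blow up points. In \cite{GM2} the correction term
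must also be described almost explicitly and estimated separately for $n=6$,
$7$ and $8$. The proof in \cite{GKMW2} also goes through isolated simple points
and an evaluation of the correction. For $n\ge7$, Mukherjee and Sarkar \cite{MS}
computed the contribution of the correction exactly, and obtained compactness
below a fixed energy level.

We keep Schoen's idea \cite{S} of contradicting a Pohozaev identity, and replace
the steps above by three observations.

First, it is enough to look at the \emph{global} maximum of $u$. Any other
bubble is lower, so it carries at least as much mass, and it cannot come close
without raising $u$. We stop at a radius, defined by the single equation
\eqref{eq:r}, where no such rise has occurred. The Green formula then gives the
only pointwise estimate that we need.

Second, in Fermi coordinates $(z,t)$ we make the shear
$z\mapsto z-\frac14t^2Sz$, where $S_{jl}=R_{njnl}$. In the new coordinates the
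\emph{uncorrected} bubble gives the right sign for every $n\ge6$.

Third, the difference between the solution and the bubble only has to be
estimated in the energy norm. Its contribution has a favorable sign up to a
small error, so it is never computed.

These ingredients have antecedents. To first order the shear changes the bubble
by a multiple of $t^2S_{jl}z_jz_l(|z|^2+(1+t)^2)^{-n/2}$, the kind of
perturbation used by Almaraz \cite{A3} in test functions for the existence
problem. Correcting a bubble by a vector field, and the identity
\eqref{eq:stress}, are familiar from Brendle \cite{B}. Our radius is a relative
of Druet's radius of influence \cite{Dr}. Maximum points and Green
representations are used for related equations in \cite{LZ,LX}. The favorable
sign of the correction is used in \cite{Al,GM1}, and energy estimates for it are
standard in Lyapunov--Schmidt reductions; see \cite{GKMW2,MS}. Apart from linear
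elliptic theory, the only result we use without proof is the Liouville theorem
in the half-space.

Section \ref{sec:prel} fixes the coordinates and sets up the blow up. In Section
\ref{sec:point} we choose the radius and prove the pointwise estimate. Section
\ref{sec:sign} contains the Pohozaev identity and the estimates of its terms,
and Section \ref{sec:proof} concludes the proof of Theorem \ref{thm:main}. The
coordinates are constructed in the Appendix.

\section{Preliminaries and notations}\label{sec:prel}

\begin{rem}
The indices $a,b,c,d$ run from $1$ to $n$, the indices $j,l,m$ run from $1$ to
$n-1$, and repeated indices are summed. Points of the closed half-space $\Rp$
are written $y=(z,t)$ with $z\in\mathbb R^{n-1}$ and $t\ge0$. We denote by
$B_s^+$ the closed half-ball of radius $s$ about $0$, by $\partial'B_s$ its flat
boundary and by $\partial^+B_s$ its spherical boundary. We put
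\[
q=\frac n{n-2},\qquad e_n=(0,1),\qquad \rho=|y+e_n|,\qquad
Z=y\cdot\nabla+\frac{n-2}2,\qquad \frac1\kappa=(n-2)|\partial^+B_1|.
\]
The norm of $D^{1,2}(\Rp)$ is $\|\psi\|=\|\nabla\psi\|_{L^2}$. We shall use
Hardy's inequalities
\begin{equation}\label{eq:hardy}
\int_{\Rp}\rho^{-2}\psi^2+\int_{\partial\Rp}\rho^{-1}\psi^2\le C\|\psi\|^2.
\end{equation}
Until the last paragraph of Section \ref{sec:proof}, the letters $c,C$ denote
positive constants depending only on $(M,g)$.
\end{rem}

A conformal factor equal to $1$ on $\partial M$ does not change the form of
\eqref{eq:P}, and its normal derivative can be chosen to make $h_g=0$. As the
boundary is umbilic, \emph{we may assume that $\partial M$ is totally geodesic}.
The next lemma is an elementary variant of the conformal Fermi coordinates of
Marques \cite{M1}. It is proved in the Appendix.

\begin{lem}\label{lem:coord}
For each $x_0\in\partial M$ there are a smooth function $f>0$ on $M$, with
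$f(x_0)=1$, $df(x_0)=0$ and $\partial_\nu f=0$, and coordinates
$x=(z,t)\in B_{r_0}^+$ centered at $x_0$, in which $\tilde g=f^{4/(n-2)}g$
satisfies
\begin{equation}\label{eq:exact}
\det\tilde g=1,\qquad\tilde g^{nn}=1,\qquad\tilde g^{jn}=0\ \text{ on }\{t=0\},
\end{equation}
and $\tilde g^{ab}=\delta_{ab}+K_{ab}+O(|x|^3)$, where
\begin{equation}\label{eq:K}
K_{jl}=H_{jl}(z)+\tfrac12t^2S_{jl},\qquad K_{jn}=-\tfrac12t(Sz)_j,\qquad K_{nn}=0.
\end{equation}
Here $S$ is a constant trace-free symmetric matrix, and the $H_{jl}=H_{lj}$ are
quadratic forms with mean zero on spheres such that $\partial_jH_{jl}=0$ and
$z_jH_{jl}=0$. The radius $r_0$ and the bounds for $\log f$, $\tilde g$ and
their derivatives are uniform in $x_0$. Moreover
\begin{equation}\label{eq:W}
|\partial^2H|^2+|S|^2\ge c\,|W_g(x_0)|^2.
\end{equation}
\end{lem}

\subsection{The bubble and the Green function}

The bubble $U=\rho^{2-n}$ is harmonic in $\Rp$ and satisfies
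$-\partial_tU=(n-2)U^q$ on $\partial\Rp$. The following Liouville theorem is due
to Hu \cite{Hu} for $p<q$ and to Li and Zhu \cite{LZhu} for $p=q$.

\begin{thm}\label{thm:liouville}
Let $1<p\le q$, and let $V\in C^2(\Rp)$ be a nonnegative harmonic function, not
identically zero, with $-\partial_tV=(n-2)V^p$ on $\partial\Rp$. Then $p=q$ and
$V(y)=s^{(2-n)/2}U((y-\xi)/s)$ for some $s>0$ and $\xi\in\partial\Rp$.
\end{thm}

The linearization at $U$ is given by the form
\[
\cQ(\varphi,\psi)=\int_{\Rp}\nabla\varphi\cdot\nabla\psi
-n\int_{\partial\Rp}\rho^{-2}\varphi\psi .
\]
Its properties are well known; compare \cite[Section 2.2]{Al}.

\begin{lem}\label{lem:Q}
Let $\psi\in D^{1,2}(\Rp)$. Then $\cQ(\psi,\psi)\ge-C\cQ(\psi,U)^2$. If $\psi$
is in the kernel of $\cQ$, with $\psi(0)=0$ and $\nabla_z\psi(0)=0$, then
$\psi=0$.
\end{lem}

\begin{proof}
The inversion about $-e_n$ identifies $(\Rp,U^{4/(n-2)}dy^2)$ with a Euclidean
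ball $B$ of radius $\frac12$, minus a boundary point. With
$\tilde\psi=\psi/U$ we have
$\cQ(\psi,\psi)=\int_B|\nabla\tilde\psi|^2-2\int_{\partial B}\tilde\psi^2$. The
Steklov eigenvalues of $B$ are $0,2,4,\dots$, and the eigenfunctions are the
homogeneous harmonic polynomials. So $\cQ(U,U)<0$, and $\cQ\ge0$ on the
$\cQ$-orthogonal complement of $U$. This gives the inequality. Also, the kernel
has dimension $n$, so it is spanned by $ZU$ and the $\partial_jU$. The values of
$(\psi,\nabla_z\psi)(0)$ for these $n$ functions are linearly independent.
\end{proof}

Let $G$ be the Green function of $-L_g$ with Neumann boundary condition (see
\cite[Appendix B]{A4} for its construction). For $x\in M$ and
$\xi\in\partial M$ we have
\begin{equation}\label{eq:G}
c\le d_g(x,\xi)^{n-2}G(x,\xi)\le C,\qquad
d_g(x,\xi)^{n-2}G(x,\xi)\to\kappa\ \text{ as }d_g(x,\xi)\to0,
\end{equation}
the limit being uniform. (In Fermi coordinates at $\xi$, the functions
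$|x|^{2-n}\pm|x|^{3-n}$ are local barriers.) A positive solution of
\eqref{eq:P} satisfies
\begin{equation}\label{eq:rep0}
u(x)=(n-2)\int_{\partial M}G(x,\xi)u(\xi)^p\,d\sigma_g(\xi),
\qquad \max_Mu\le C\max_{\partial M}u.
\end{equation}
The inequality is the maximum principle for $u/\zeta$, where
$\zeta=\int_{\partial M}G(\cdot,\xi)\,d\sigma_g$ is a fixed positive solution of
$L_g\zeta=0$.

\subsection{Blow up at the maximum point}\label{sub:blow}

From here to the end of Section \ref{sec:sign} we assume that there are positive
solutions $u_i$ of \eqref{eq:P}, with exponents $p_i\in[\bar p,q]$, such that
\[
M_i:=\max_{\partial M}u_i=u_i(x_i)\to\infty,\qquad x_i\in\partial M.
\]
We pass to subsequences freely and mostly omit the index $i$. Inequalities are
meant for large $i$. Apply Lemma \ref{lem:coord} at $x_i$ and set
\[
\delta=M_i^{1-p}\to0,\qquad\tau=q-p\ge0,\qquad
\hat g=\delta^{-2}\tilde g,\qquad v=\frac u{M_if}.
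\]
We use the coordinates $y=x/\delta$, written again as $(z,t)$, and we put
$\hat g^{ab}=\delta_{ab}+k_{ab}$ and $R=R_{\hat g}$. By conformal covariance and
\eqref{eq:exact},
\begin{equation}\label{eq:v}
\begin{cases}
\Delta v+\partial_a(k_{ab}\partial_bv)=c_nRv&\text{in }B^+_{r_0/\delta},\\
-\partial_tv=(n-2)f^{-\tau}v^p&\text{on }\partial'B_{r_0/\delta}.
\end{cases}
\end{equation}
Since $x_i$ is a global maximum point on $\partial M$ and $df(x_i)=0$,
\begin{equation}\label{eq:max}
v\le C\ \text{ on all of }M,\qquad v(0)=1,\qquad\nabla_zv(0)=0.
\end{equation}
Elliptic estimates and Theorem \ref{thm:liouville} give
\[
\tau\to0,\qquad v\to U\ \text{ in }C^2_{\rm loc}(\Rp).
\]

After rescaling, the formula in \eqref{eq:rep0} reads
\begin{equation}\label{eq:rep}
v(y)=\int_{\partial M}\hat G(y,\xi)\,d\lambda(\xi),\qquad
d\lambda=(n-2)\kappa f^{-\tau}v^p\,d\sigma_{\hat g},
\end{equation}
where $\hat G(y,\xi)=\delta^{n-2}G(y,\xi)/(\kappa f(y)f(\xi))$. By \eqref{eq:G},
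$\hat G$ is comparable to $d_{\hat g}^{2-n}$, and
$|y-\xi|^{n-2}\hat G(y,\xi)\to1$ uniformly as $\delta(|y|+|\xi|)\to0$. On compact
sets, $\lambda$ converges to $d\lambda_\infty=(n-2)\kappa U^q\,dz$. Computing
the flux of $\nabla U$ through large hemispheres shows that $\lambda_\infty$ has
total mass $1$.

\section{A pointwise estimate}\label{sec:point}

Fix $\eps\in(0,1)$, to be chosen small depending only on $(M,g)$. The constants
$c,C$ do not depend on $\eps$, while the symbols $O(\cdot)$ and $o(\cdot)$ refer
to $i\to\infty$ with $\eps$ fixed. Put
\[
\ell(s)=\int_0^s(1+t)^{5-n}dt,\qquad\text{so that}\qquad
\int_{\{0<t<s\}}\rho^{6-2n}dy=C\ell(s).
\]
Let $r=r_i$ be the smallest positive number such that
\begin{equation}\label{eq:r}
r^{n-2}\left(v(re_n)+\tau+\delta^4\ell(r)\right)=1+\eps,
\end{equation}
and set $\mu=r^{(2-n)/2}$. Since $n\ge6$, we have
$s^{n-2}\ell(s)\ge cs^4\log(1+s)$ for $s\ge1$. Hence the left-hand side of
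\eqref{eq:r} exceeds $2$ at $r_0/\delta$, and $r$ exists. On bounded intervals
the left-hand side converges uniformly to $(r/(1+r))^{n-2}<1$, so $r\to\infty$.
Also $(\delta r)^4\log(1+r)\le C$. To summarize,
\begin{equation}\label{eq:scales}
r\to\infty,\qquad\delta r\to0,\qquad\tau+\delta^4\ell(r)\le2\mu^2.
\end{equation}

\begin{prop}\label{prop:point}
If $\eps$ is small, then
\begin{equation}\label{eq:point}
v\le C\rho^{2-n}\quad\text{and}\quad|\nabla v|\le C\rho^{1-n}
\qquad\text{in }B_{2r}^+.
\end{equation}
Moreover $r^{n-2}v(ry)\to V(y)=|y|^{2-n}+h(y)$ in $C^1_{\rm loc}$ of
$\{0<|y|<3,\ t\ge0\}$, where $h\ge0$ is harmonic in the ball $\{|y|<3\}$ and
even in $t$.
\end{prop}

\begin{proof}
\emph{Step 1: there is little mass outside the bubble.} For fixed $y\ne0$ and
fixed $N$,
\[
r^{n-2}\int_{\partial'B_N}\hat G(ry,\xi)\,d\lambda
\to\lambda_\infty(\partial'B_N)\,|y|^{2-n}.
\]
Since $N$ is arbitrary, \eqref{eq:rep} gives
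\begin{equation}\label{eq:lower}
\liminf r^{n-2}v(ry)\ge|y|^{2-n}.
\end{equation}
Now take $y=e_n$ and fix $N$ with $\lambda_\infty(\partial'B_N)>1-\eps$. As
$r^{n-2}v(re_n)\le1+\eps$, the rest of $\partial M$ contributes at most $2\eps$
to $r^{n-2}v(re_n)$. Since $r^{n-2}\hat G(re_n,\cdot)\ge c$ on
$\partial'B_{4r}$, we obtain
\begin{equation}\label{eq:mass}
\lambda(\partial'B_{4r}\setminus\partial'B_N)\le C\eps.
\end{equation}

\emph{Step 2: the upper bound.} Let $\theta(y)=\min\{|y|,4r-|y|\}$, let $y_0$
maximize $\theta^{n-2}v$ on $B_{4r}^+$, and write $\theta_0=\theta(y_0)$,
$v_0=v(y_0)$. We claim that $\theta_0^{n-2}v_0\le C$. If $|y_0|\le2N$, this
follows from $v\to U$. Otherwise the set
\[
D=\{\xi\in\partial\Rp:|\xi-y_0|<\theta_0/2\}
\]
lies in $\partial'B_{4r}\setminus\partial'B_N$, and $v\le2^{n-2}v_0$ on $D$. For
$\xi\in\partial M\setminus D$ we have $d_{\hat g}(y_0,\xi)\ge c\theta_0$, so
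\[
d_{\hat g}(re_n,\xi)\le d_{\hat g}(y_0,\xi)+Cr
\le C(r/\theta_0)\,d_{\hat g}(y_0,\xi).
\]
Therefore
\[
\int_{\partial M\setminus D}\hat G(y_0,\xi)\,d\lambda
\le C(r/\theta_0)^{n-2}v(re_n)\le C\theta_0^{2-n}.
\]
Split $D$ according to whether $|\xi-y_0|<s$ or not, use \eqref{eq:mass}, and
take $s^{n-1}=\eps v_0^{-p}$. This gives
\[
\int_D\hat G(y_0,\xi)\,d\lambda\le Csv_0^p+C\eps s^{2-n}
\le C\eps^{\frac1{n-1}}v_0^{\frac{p(n-2)}{n-1}}\le C\eps^{\frac1{n-1}}v_0.
\]
The last step holds because $\frac{p(n-2)}{n-1}\to\frac n{n-1}>1$ and, by
\eqref{eq:max}, $v_0\le C$. This is where the global maximum is essential. Thus
$v_0\le C\theta_0^{2-n}+C\eps^{1/(n-1)}v_0$, and the claim follows for small
$\eps$. Together with \eqref{eq:max}, it gives $v\le C\rho^{2-n}$ in $B_{3r}^+$.

\emph{Step 3: the limit.} For $1\le s\le r$, the function $s^{n-2}v(sy)$ is at
most $C|y|^{2-n}$ in $B_3^+$. It solves a problem of the form \eqref{eq:v} whose
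interior operator converges to $\Delta$, and whose nonlinearity carries the
factor $s^{(n-2)\tau-1}\le s^{-1/2}$. Elliptic estimates give the gradient bound
and, for $s=r$, a limit $V$. The even extension of $V$ is harmonic in
$\{0<|y|<3\}$, and $V\ge|y|^{2-n}$ by \eqref{eq:lower}. By B\^ocher's theorem,
$V=\beta|y|^{2-n}+h$ with $h$ harmonic across $0$.

Integrate \eqref{eq:v} over $B_r^+$. The terms containing $k$ or $R$ contribute
$O(\delta^2r^2)$, and $\lambda(\partial'B_r)\to1$ by dominated convergence.
Hence the flux of $\nabla V$ through $\partial^+B_1$ is $-1/\kappa$. So
$\beta=1$, and then $h\ge0$.
\end{proof}

From \eqref{eq:r} and Harnack's inequality we get
\begin{equation}\label{eq:h}
h(e_n)+\lim\frac{\tau+\delta^4\ell(r)}{\mu^2}=\eps,\qquad
c\,h(e_n)\le h\le Ch(e_n)\le C\eps\ \text{ in }B_2^+.
\end{equation}

\section{The sign condition}\label{sec:sign}

Put $\dot k=y\cdot\nabla k$ and $\dot R=y\cdot\nabla R+2R$. Define
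\[
\cP(\varphi,\psi)=\int_{B_r^+}
\left(k_{ab}\partial_a\varphi\,\partial_b\psi+c_nR\varphi\psi\right)dy,
\]
and define $\dot\cP$ in the same way with $\dot k,\dot R$ in place of $k,R$. By
Taylor's formula, in $B_{2r}^+$,
\begin{equation}\label{eq:taylor}
|k|+\rho^2|R|\le C\delta^2\rho^2,\qquad
|\dot k-2k|+\rho^2|\dot R-2R|\le C\delta^3\rho^3.
\end{equation}
Recall that $\delta^4\int_{B_r^+}\rho^{6-2n}\le C\mu^2$. The Cauchy--Schwarz
inequality and \eqref{eq:hardy} then give, for $\varphi,\psi\in D^{1,2}(\Rp)$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
|\cP(\varphi,\psi)|+|\dot\cP(\varphi,\psi)|\le C(\delta r)^2\|\varphi\|\|\psi\|,\\
|\cP(U,\psi)|\le C\mu\|\psi\|,\qquad
|\dot\cP(U,\psi)-2\cP(U,\psi)|\le C(\delta r)\mu\|\psi\|.
\end{gathered}
\end{equation}

\subsection{The Pohozaev identity}

\begin{lem}\label{lem:poho}
We have $\dot\cP(v,v)\ge c\left(\tau+h(0)\mu^2\right)+o(\mu^2)$.
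\end{lem}

\begin{proof}
Let $A=I+k$. By \eqref{eq:v}, the vector field
\[
X=(Zv)A\nabla v-\tfrac12\left(A\nabla v\cdot\nabla v+c_nRv^2\right)y
\]
has divergence $-\frac12(\dot k_{ab}\partial_av\,\partial_bv+c_n\dot Rv^2)$. So
$-\frac12\dot\cP(v,v)$ is the flux of $X$ out of $B_r^+$.

On $\partial^+B_r$ the terms containing $k$ or $R$ contribute
$O(\delta^2r^2\mu^2)$. By Proposition \ref{prop:point}, the flux through
$\partial^+B_r$ is therefore $(\Pi(1)+o(1))\mu^2$, where
\[
\Pi(s)=\int_{\partial^+B_s}\left(ZV\,\frac ys\cdot\nabla V-\frac s2|\nabla V|^2\right).
\]
The same divergence identity, with $k=0$ and $R=0$, shows that $\Pi$ is
constant. Letting $s\to0$ we find $\Pi=-\frac{(n-2)^2}2|\partial^+B_1|\,h(0)$.

The flux through $\partial'B_r$ is $(n-2)\int_{\partial'B_r}f^{-\tau}v^pZv$. We
integrate by parts in $z$, using \eqref{eq:point} and
$|z\cdot\nabla f^{-\tau}|\le C\tau\delta r$. The result is
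\[
-\frac{(n-2)^2\tau}{2(p+1)}\int_{\partial'B_r}f^{-\tau}v^{p+1}
+O(\tau\delta r)+O\left(r^{1-n+(n-2)\tau}\right)\le-c\tau+o(\mu^2).\qedhere
\]
\end{proof}

\subsection{The contribution of the bubble}

This is the only place where the assumption on the Weyl tensor is used.

\begin{lem}\label{lem:bubble}
We have $\cP(U,U)=O(\mu^2)$ and $\dot\cP(U,U)\le-c\,\delta^4\ell(r)+o(\mu^2)$.
\end{lem}

\begin{proof}
\emph{Step 1: only the quadratic terms in $K$ matter.} Since $\det\hat g=1$, we
have $\Gamma^a_{ab}=0$. Hence
$\mathrm{Ric}_{ab}=\partial_c\Gamma^c_{ab}-\Gamma^c_{ad}\Gamma^d_{bc}$ and
$\hat g^{ab}\Gamma^c_{ab}=-\partial_ak_{ac}$. Taking the trace, and using
$\partial_c\hat g^{ab}=-\Gamma^a_{cd}\hat g^{db}-\Gamma^b_{cd}\hat g^{ad}$, we get
\[
R=-\partial_a\partial_bk_{ab}+\Theta,\qquad
\Theta=\hat g^{ab}\Gamma^c_{ad}\Gamma^d_{bc}.
\]
A direct computation gives
\begin{equation}\label{eq:stress}
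\partial_aU\partial_bU-c_n\partial_a\partial_b(U^2)
=2(n-2)c_n\rho^{2-2n}\delta_{ab}.
\end{equation}
Integrate $U^2\partial_a\partial_bk_{ab}$ by parts twice. On $\partial'B_r$ we
have $k_{an}=0$ and $\partial_ak_{an}=0$ by \eqref{eq:exact}, so no terms arise
there. The terms on $\partial^+B_r$ are $O(\delta^2r^2\mu^2)$. Thus
\begin{equation}\label{eq:PUU}
\cP(U,U)=c_n\int_{B_r^+}\left(2(n-2)(\tr k)\rho^{2-2n}+\Theta\rho^{4-2n}\right)
+o(\mu^2).
\end{equation}
The same argument gives the same formula for $\dot\cP(U,U)$, with
$y\cdot\nabla\tr k$ and $y\cdot\nabla\Theta+2\Theta$ in place of $\tr k$ and
$\Theta$.

From $\log\det(I+k)=0$ and the formula for the Christoffel symbols,
\[
\tr k=\tfrac12\delta^4|K|^2+O(\delta^5|y|^5),\qquad
\Theta=\delta^4\Theta_K+O(\delta^5|y|^3),
\]
where
\[
\Theta_K=\tfrac12\partial_cK_{ab}\,\partial_aK_{bc}-\tfrac14|\partial K|^2.
\]
These are Taylor expansions and may be differentiated. Their remainders
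contribute $O(\delta r\,\delta^4\ell(r))=o(\mu^2)$ to \eqref{eq:PUU}. In the
main terms we may replace $B_r^+$ by the slab $\{0<t<r\}$, at a cost of
$O(\delta^4r^{6-n})=o(\mu^2)$. Since $|K|^2$ and $\Theta_K$ are homogeneous of
degrees $4$ and $2$,
\[
\cP(U,U)=c_n\delta^4\mathcal I+o(\mu^2),\qquad
\dot\cP(U,U)=4c_n\delta^4\mathcal I+o(\mu^2),
\]
where
\[
\mathcal I=\int_0^r\!\!\int_{\mathbb R^{n-1}}
\left((n-2)|K|^2\rho^{2-2n}+\Theta_K\rho^{4-2n}\right)dz\,dt.
\]
Clearly $|\mathcal I|\le C\ell(r)$. It remains to prove
$\mathcal I\le-c\,\ell(r)$.

\emph{Step 2: the sign of $\mathcal I$.} From \eqref{eq:K} we compute
\begin{align*}
|K|^2&=|H|^2+t^2H_{jl}S_{jl}+\tfrac14t^4|S|^2+\tfrac12t^2|Sz|^2,\\
|\partial K|^2&=|\partial H|^2+\tfrac32t^2|S|^2+\tfrac12|Sz|^2,\\
\partial_cK_{ab}\,\partial_aK_{bc}&=\partial_mH_{jl}\,\partial_jH_{lm}
-\tfrac34t^2|S|^2+\tfrac14|Sz|^2.
\end{align*}
In particular $\Theta_K=\Theta_H-\frac34t^2|S|^2$. The mixed term $H_{jl}S_{jl}$
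has mean zero on spheres, so $\mathcal I=\mathcal I_H+\mathcal I_S$, where the
two terms involve only $H$ and only $S$.

Differentiating $z_jH_{jl}=0$ gives $z_j\partial_mH_{jl}=-H_{ml}$. Since
$\partial_jH_{jl}=0$, an integration by parts in $z_j$ yields
\[
\int\partial_mH_{jl}\,\partial_jH_{lm}\,\rho^{4-2n}dz
=-2(n-2)\int|H|^2\rho^{2-2n}dz.
\]
As $\partial H$ is linear in $z$, it follows that
\[
\mathcal I_H=-\frac14\int_0^r\!\!\int|\partial H|^2\rho^{4-2n}dz\,dt
\le-c\,|\partial^2H|^2\ell(r).
\]

By scaling, $\int\rho^{4-2n}dz=J(1+t)^{3-n}$ with $J=J(n)>0$. Differentiating
this in $t$, and integrating it by parts in $z$, we get respectively
\begin{align*}
2(n-2)\int\rho^{2-2n}dz&=(n-3)J(1+t)^{1-n},\\
2(n-2)\int z_jz_l\,\rho^{2-2n}dz&=\delta_{jl}\,J(1+t)^{3-n}.
\end{align*}
Therefore
\[
\mathcal I_S=J|S|^2\int_0^r\left(\frac{n-3}8\,t^4(1+t)^{1-n}
+\Big(\frac14-\frac34\Big)t^2(1+t)^{3-n}\right)dt.
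\]
Two integrations by parts, whose boundary terms are negative, give
\[
(n-3)\int_0^rt^4(1+t)^{1-n}dt\le\frac{12}{n-2}\int_0^rt^2(1+t)^{3-n}dt.
\]
Hence
\[
\mathcal I_S\le-\frac{n-5}{2(n-2)}\,J|S|^2\int_0^rt^2(1+t)^{3-n}dt
\le-c\,|S|^2\ell(r).
\]
We conclude by \eqref{eq:W}, since $\min_{\partial M}|W_g|>0$.
\end{proof}

\subsection{The contribution of the remainder}

Fix a smooth function $0\le\chi_1\le1$, equal to $1$ on $B_1^+$ and supported in
$B_2^+$. Put
\[
\chi(y)=\chi_1(y/r),\qquad\phi=v-U,\qquad w=\chi\phi.
\]

\begin{lem}\label{lem:w}
We have $\|w\|=O(\mu)$ and $\cP(U,w)\le C\eps^2\mu^2+o(\mu^2)$.
\end{lem}

\begin{proof}
\emph{Step 1: the equation for $w$.} On $\partial'B_{2r}$ we have
$-\partial_t\phi=\eta\phi+E$, where
\[
\eta=n\int_0^1(U+s\phi)^{\frac2{n-2}}ds,\qquad
E=(n-2)v^p\left(f^{-\tau}-v^\tau\right).
\]
By \eqref{eq:point}, $0\le\eta\le C\rho^{-2}$. Also $\eta\to n\rho^{-2}$ locally
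uniformly, so $\sup\rho\,|\eta-n\rho^{-2}|\to0$. Moreover
$|E|\le C\tau v^p(1+|\log v|)\le C\tau\rho^{1-n}$.

For $\psi\in D^{1,2}(\Rp)$, test the equations of $v$ and $U$ with $\chi\psi$
and subtract. By \eqref{eq:hardy}, the boundary term is
\[
n\int_{\partial\Rp}\rho^{-2}w\psi+\left(o(\|w\|)+O(\tau)\right)\|\psi\|.
\]
The terms containing $k$ or $R$ contribute $\cP(U,\psi)+\cP(w,\psi)$ on $B_r^+$.
Outside $B_r^+$ they contribute $O(\delta^2r^2\mu)\|\psi\|$, by \eqref{eq:point}
and \eqref{eq:taylor}. Using \eqref{eq:scales} and \eqref{eq:bounds} we obtain,
uniformly in $\psi$,
\begin{equation}\label{eq:w}
\cQ(w,\psi)=T(\psi)-\cP(U,\psi)+o(\mu+\|w\|)\|\psi\|,
\end{equation}
where
\[
T(\psi)=\int_{\Rp}\nabla\chi\cdot(\phi\nabla\psi-\psi\nabla\phi).
\]
By \eqref{eq:point}, $|T(\psi)|\le C\mu\|\psi\|$ and $T(U)=O(\mu^2)$. By
Proposition \ref{prop:point} and \eqref{eq:h},
\begin{equation}\label{eq:T}
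T(w)=\int_{\Rp}|\nabla\chi|^2\phi^2
=\mu^2\left(\int_{\Rp}|\nabla\chi_1|^2h^2+o(1)\right)\le C\eps^2\mu^2.
\end{equation}

\emph{Step 2: the norm of $w$.} Suppose that $\|w\|/\mu\to\infty$, and let
$\hat w=w/\|w\|$. By \eqref{eq:w} and \eqref{eq:bounds},
$\cQ(\hat w,\psi)=o(1)\|\psi\|$. So $\hat w$ converges weakly to some
$w_\infty$ in the kernel of $\cQ$.

On each compact set, $\phi$ satisfies the interior equation of \eqref{eq:v} up
to a term $O(\delta^2)$. In its boundary condition, $\eta=O(1)$ and $E=O(\tau)$
in $C^1$. Since $\delta^2+\tau=O(\mu)$, elliptic estimates show that
$\hat w\to w_\infty$ in $C^1_{\rm loc}$. Then $w_\infty(0)=0$ and
$\nabla_zw_\infty(0)=0$ by \eqref{eq:max}, so $w_\infty=0$ by Lemma \ref{lem:Q}.
With \eqref{eq:hardy}, this gives $\int_{\partial\Rp}\rho^{-2}\hat w^2\to0$.
Thus $\cQ(\hat w,\hat w)\to1$, a contradiction. Hence $\|w\|=O(\mu)$.

\emph{Step 3: the sign.} Take $\psi=U$ in \eqref{eq:w}. Since $T(U)$ and
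$\cP(U,U)$ are $O(\mu^2)$, we get $\cQ(w,U)=o(\mu)$. By Lemma \ref{lem:Q},
$\cQ(w,w)\ge-o(\mu^2)$. Now take $\psi=w$ and use \eqref{eq:T}:
\[
\cP(U,w)=T(w)-\cQ(w,w)+o(\mu^2)\le C\eps^2\mu^2+o(\mu^2).\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the solutions are not uniformly bounded. By \eqref{eq:rep0}, we are
in the situation of Subsection \ref{sub:blow}. On $B_r^+$ we have $v=U+w$. By
\eqref{eq:bounds} and Lemmas \ref{lem:bubble} and \ref{lem:w},
\[
\dot\cP(v,v)=\dot\cP(U,U)+4\cP(U,w)+o(\mu^2)
\le-c\,\delta^4\ell(r)+C\eps^2\mu^2+o(\mu^2).
\]
Comparing with Lemma \ref{lem:poho}, we find
\[
h(0)+\lim\frac{\tau+\delta^4\ell(r)}{\mu^2}\le C\eps^2.
\]
By \eqref{eq:h}, the left-hand side is at least $c\eps$. The constants do not
depend on $\eps$, so this is a contradiction for small $\eps$.

Now let the constants depend also on $\bar p$ and $\alpha$. We have shown that
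$u\le C$, and elliptic estimates give $|\nabla u|\le C$. By \eqref{eq:rep0},
$\max_{\partial M}u\le C(\max_{\partial M}u)^p$. Since $p\ge\bar p>1$, it
follows that $\max_{\partial M}u\ge c$. With the gradient bound this gives
$\int_{\partial M}u^p\ge c$, and then $u\ge c$ on $M$ by \eqref{eq:G} and
\eqref{eq:rep0}. Schauder estimates yield the bound in $C^{2,\alpha}(M)$.
\end{proof}

\section{Appendix: proof of Lemma \ref{lem:coord}}

\emph{The conformal factor.} In Fermi coordinates for $g$ at $x_0$, let
$\omega=Pz\cdot z+\beta t^2$ with $P$ a symmetric matrix, and cut $\omega$ off
by a radial function. Define $f$ by $f^{4/(n-2)}=e^{2\omega}$. Then
$\partial_\nu f=0$, so $\partial M$ is totally geodesic for $\tilde g$. At
$x_0$, the Ricci tensor of $\partial M$ changes by $-2(n-3)P-2(\tr P)I$, and
$\mathrm{Ric}_{nn}$ changes by $-2(n-1)\beta-2\tr P$. Choose $P$, and then
$\beta$, so that both vanish at $x_0$ for $\tilde g$.

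In Fermi coordinates for $\tilde g$ we have $\tilde g^{nn}=1$,
$\tilde g^{jn}=0$, and $\partial_t\tilde g^{jl}=0$ on $\{t=0\}$. Hence
\[
\tilde g^{jl}=\delta_{jl}+H_{jl}(z)+t^2S_{jl}+O(|x|^3),\qquad
H_{jl}=\tfrac13\bar R_{jmlm'}z_mz_{m'},\qquad S_{jl}=R_{njnl},
\]
where $\bar R$ is the curvature tensor of the boundary, and the curvatures are
evaluated at $x_0$. The symmetries of $\bar R$ and the vanishing of the two
Ricci terms give the stated properties of $H$ and $S$, and also $\tr H=0$.

\emph{The shear.} Replace $z$ by $z-\frac14t^2Sz$. The coefficients
$\tilde g^{ab}$ are the inner products of the differentials of the coordinates.
So $\tilde g^{nn}=1$ is unchanged, $\tilde g^{jl}$ changes by
$-\frac12t^2S_{jl}+O(|x|^4)$, and $\tilde g^{jn}$ becomes
$-\frac12t(Sz)_j+O(|x|^4)$ and still vanishes on $\{t=0\}$. This gives
\eqref{eq:K}.

\emph{The determinant.} Let $F=\sqrt{\det\tilde g}$ in these coordinates. Then
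$F=1+O(|x|^3)$, because $\tr K=0$. Also $\partial_tF=0$ on $\{t=0\}$: this holds
in Fermi coordinates, and the shear is the identity up to $O(t^2)$. Replace
$z_1$ by
\[
\int_0^{z_1}F(s,z_2,\dots,z_{n-1},t)\,ds=z_1+O(|x|^4).
\]
The Jacobian is $F$, so now $\det\tilde g=1$. The coordinate $t$ is unchanged,
and the $t$-derivative of the new coordinate vanishes on $\{t=0\}$. Hence
\eqref{eq:exact} holds, and $K$ is unchanged.

Every step depends smoothly on $x_0$ and on an orthonormal frame of
$T_{x_0}\partial M$, so the bounds are uniform by compactness. Finally, the
curvature of $\tilde g$ at $x_0$ is a linear function of $\partial^2K$, and
$W_{\tilde g}(x_0)=W_g(x_0)$. This proves \eqref{eq:W}. \qed

\end{document}
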